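# Recovering the whole nonlinearity in the Calderón problem for nonlocal Moore–Gibson–Thompson equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fu, Yu and Zimmermann proved that small exterior data for a semilinear nonlocal Moore–Gibson–Thompson equation determine the potential and finitely many Taylor coefficients of the nonlinearity, provided $n\le 4s$. We show, for all $n$ and $s$ and without differentiability, that the same data determine the nonlinearity itself on an interval around zero, and we identify this interval exactly. Data of unrestricted size determine a general nonlinearity $f(x,t,u,\partial_tu,\partial_t^2u)$ everywhere. For nonlinearities $f(x,t,u)$ that are differentiable at $u=0$, the multiples of one explicit input suffice near zero, even when the dependence on $(x,t)$ is only measurable. For time-regular nonlinearities we remove all growth conditions when $0<s<1$ or the domain is smooth. This covers the Westervelt models in every dimension.

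## 1. Introduction

Let $\Omega\subset\mathbb R^n$ be a bounded Lipschitz domain and $Q=\Omega\times(0,T)$. Let $s\in(0,\infty)\setminus\mathbb N$, $b>0$ and $\alpha,c\in\mathbb R$. Let $W_1,W_2\subset\mathbb R^n\setminus\overline\Omega$ be nonempty open sets. All functions are real valued. Put
$$B=b\partial_t+c,\qquad JU=(U,\partial_tU,\partial_t^2U).$$
We consider
$$\partial_t^3U+\alpha\partial_t^2U+B(-\Delta)^sU+f(x,t,JU)=0\ \text{ in }Q,\qquad U=\varphi\ \text{ outside }\Omega,\qquad JU|_{t=0}=0. \tag{1}$$
The partial Dirichlet-to-Neumann map is $\Lambda_f\varphi=B(-\Delta)^sU|_{W_2\times(0,T)}$. The inputs are taken from
$$\mathcal I=\{\varphi\in C_c^\infty(W_1\times\mathbb R):\varphi=0\text{ for }t\le0\}\ \supset\ \mathcal I_c=C_c^\infty(W_1\times(0,T)).$$
We call $f$ *scalar* if it depends only on $(x,t)$ and $\tau=U$.

### 1.1 Previous results

The best results I know for (1) are those of Fu, Yu and Zimmermann [FYZ]. Their semilinear terms are $f=q(x,t)\tau+g(x,t,\tau)$, where
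$$q\in L^\infty(0,T;L^p(\Omega)),\qquad g(x,t,0)=0,\qquad |\partial_\tau g|\lesssim|\tau|^\gamma+|\tau|^r,\quad 0<\gamma\le r. \tag{2}$$
Here $p\ge n/s$ and $r\le 2s/(n-2s)$ if $2s<n$; $p>2$ if $2s=n$; and $p\ge2$ if $2s>n$. They prove that $\Lambda_f$, given on all small inputs in $\mathcal I_c$, determines the following.

* **Theorem 1.3, their main theorem:** $q$ and $\partial_\tau^\ell g(\cdot,0)$ for $\ell\le m$, under growth conditions on the higher derivatives of $g$. If $2s<n$ they need $2\le m\le n/(n-2s)$. So the theorem does not apply when $n>4s$, and for $n=3$, $s<1$ it reaches at most the quadratic coefficient.
* **Theorem 1.4:** $q$ and $g$, if $g$ is a finite sum of terms $a_j(x,t)|\tau|^{r_j}\tau$ with $r_j\le1$.
* **Theorem 1.6:** the coefficient of either Westervelt nonlinearity, $f=-\partial_t^2(\beta U^2)$ or $f=-\partial_t(\kappa(\partial_tU)^2)$, if $2s>n$.

In Section 8.1 they recover continuous time-independent coefficients, and continuous time-dependent potentials, from the multiples of one input. In Section 8 they ask whether the data contain information beyond the Taylor coefficients, and what the optimal recoverable class is. They name the lack of $L^\infty$ bounds in high dimensions as the main obstacle.

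For second-order nonlocal wave equations, the known results recover Taylor coefficients [KMS], homogeneous and polyhomogeneous nonlinearities [LTZ1, LTZ2], and, most recently, time-dependent potentials and the coefficient of a power-type damping [Z1, Z2]. A stationary semilinear problem is studied in [LL]. For *local* equations, general nonlinearities are treated in [JNS, KU, CLZ], and I take the idea of a reachable set from that literature.

### 1.2 The nonlinearities

Let $H=L^2(\Omega)$, and write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$. Let $V$ be the closure of $C_c^\infty(\Omega)$ in $H^s(\mathbb R^n)$. Let $A$ be the operator in $H$ associated with the form $\|(-\Delta)^{s/2}u\|_{L^2(\mathbb R^n)}^2$ on $V$. It is positive and self-adjoint with compact inverse, and $V=D(A^{1/2})$. Put $\mathcal E=D(A)\times V\times H$.

With $U=\varphi+u$, problem (1) becomes
$$Pu+f(Ju)=F_\varphi,\qquad P=\partial_t^3+\alpha\partial_t^2+BA,\qquad F_\varphi=-B(-\Delta)^s\varphi|_Q. \tag{3}$$
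Every nonlinearity $f(x,t,\xi)$, $\xi\in\mathbb R^3$, is assumed to be a Carathéodory function with $f(x,t,0)=0$.

**The rough class $\mathcal N_0$.** We write $f\in\mathcal N_0$ if for every $R$ there is $C_R$ such that, for a.e. $t$,
$$\|f(\cdot,t,Z)-f(\cdot,t,\tilde Z)\|_2\le C_R\|Z-\tilde Z\|_{\mathcal E}\quad\text{whenever }\|Z\|_{\mathcal E},\|\tilde Z\|_{\mathcal E}\le R.$$
By the Hölder and Sobolev inequalities, $\mathcal N_0$ contains every $f$ satisfying (2), and the Westervelt terms of [FYZ] when $2s>n$. It also contains every $f$ that is uniformly Lipschitz in $\xi$.

**The classes $\mathcal N_k$, without growth conditions.** Call an integer $k\ge2$ *admissible* if $k>n/(2s)$ and
$$A^{-1}:L^p(\Omega)\to L^r(\Omega)\ \text{ is bounded whenever }2\le p<r\le\infty\text{ and }\tfrac1p-\tfrac1r=\tfrac1k. \tag{4}$$
By Lemma 1, every $k\ge2$ with $k>n/(2s)$ is admissible if $0<s<1$ or $2s>n$. If $\partial\Omega$ is smooth, all large $k$ are admissible, for any $s$.

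For admissible $k$, we write $f\in\mathcal N_k$ if the derivatives $\partial_t^iD_\xi^mf$, for $i\le k$ and $m\le k+1$, are continuous on $[0,T]\times\mathbb R^3$ for a.e. $x$ and bounded on $Q\times\{|\xi|\le R\}$ for every $R$. No regularity in $x$ is needed. The Westervelt terms belong to $\mathcal N_k$ if $\beta(x,\cdot)$ is bounded in $C^{k+2}[0,T]$, respectively $\kappa(x,\cdot)$ in $C^{k+1}[0,T]$.

From now on $k$ is either $0$ or admissible. Section 2 defines a solution space $X_k$ in which (3) has at most one solution $u_\varphi$. Let $\mathcal D_f\subset\mathcal I$ be the set of inputs for which this solution exists. It contains all sufficiently small inputs.

### 1.3 New results

When two nonlinearities $f_1,f_2$ are compared, $u_\varphi$ denotes the solution for $f_1$. Let $\mathcal U\subset\mathcal D_{f_1}$ be star-shaped about $0$. Define measurable functions $\rho_-\le0\le\rho_+$ on $Q$ by
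$$\rho_+=\operatorname*{ess\,sup}_{\varphi\in\mathcal U}u_\varphi,\qquad\rho_-=\operatorname*{ess\,inf}_{\varphi\in\mathcal U}u_\varphi .$$
This means that $\rho_-\le u_\varphi\le\rho_+$ a.e. for each $\varphi\in\mathcal U$, and that $\rho_\pm$ are the pointwise supremum and infimum over a countable subfamily.

**Theorem A (exactly what small data determine).** Let $f_1,f_2\in\mathcal N_k$ be scalar.

(a) We have $\mathcal U\subset\mathcal D_{f_2}$ and $\Lambda_{f_1}=\Lambda_{f_2}$ on $\mathcal U$ if and only if, for a.e. $(x,t)\in Q$,
$$f_1(x,t,\tau)=f_2(x,t,\tau)\quad\text{for all }\tau\in(\rho_-(x,t),\rho_+(x,t)).$$

(b) Suppose there is one nonzero $\phi\in C_c^\infty(W_1)$ such that, for each $\theta\in C_c^\infty(0,T)$, the set $\mathcal U$ contains all small multiples of $\theta(t)\phi(x)$. Then $\rho_-<0<\rho_+$ a.e.

(c) If $f_1=0$, $\operatorname{dist}(W_1,\Omega)>0$, and $\mathcal U$ is bounded in $H^1(0,T;L^2(W_1))$, then $\rho_\pm\in L^2(Q)$.

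Apply this with $\mathcal U$ the ball of small inputs used in [FYZ]. Under (2) alone, equal data give $q_1=q_2$, and $g_1(x,t,\cdot)=g_2(x,t,\cdot)$ on a neighbourhood of $0$ for a.e. $(x,t)$. This contains Theorems 1.3 and 1.4 of [FYZ]. It needs no higher derivatives, no condition $n\le4s$, and no condition $r_j\le1$. It also determines terms such as $a(x,t)e^{-1/\tau^2}$, whose Taylor coefficients all vanish.

By (c), small data cannot determine $f$ globally. Indeed, choose $m>0$ so that $E=\{\rho_+\le m\}$ has positive measure, and choose a nonzero $\eta\in C_c^\infty(m,\infty)$. By (a), the nonlinearities $0$ and $1_E(x,t)\eta(\tau)$ in $\mathcal N_0$ have the same data on $\mathcal U$.

**Theorem B (general nonlinearities).** Let $f_1,f_2\in\mathcal N_k$, not necessarily scalar.

(a) If $\Lambda_{f_1}=\Lambda_{f_2}$ on $\mathcal D_{f_1}\cap\mathcal D_{f_2}$, then $f_1(x,t,\cdot)=f_2(x,t,\cdot)$ on all of $\mathbb R^3$ for a.e. $(x,t)\in Q$.

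(b) Let $k\ge2$. Assume equality only for those inputs in $\mathcal I_c\cap\mathcal D_{f_1}\cap\mathcal D_{f_2}$ that are sufficiently small in some fixed norm. Then for each compact $Q'\subset Q$ there is $\rho>0$ such that $f_1(x,t,\xi)=f_2(x,t,\xi)$ for a.e. $(x,t)\in Q'$ and all $|\xi|\le\rho$.

Part (a) assumes neither solvability for all inputs nor $\mathcal D_{f_1}=\mathcal D_{f_2}$.

For the last theorem, fix any nonzero $\phi\in C_c^\infty(W_1)$. Fix also any $\chi\in C_c^\infty(\mathbb R)$ that vanishes for $t\le0$ and is positive on $(0,T)$. Put
$$\varphi_\mu(x,t)=\phi(x)\chi(t)\cos(\mu t).$$

**Theorem C (one waveform).** To each $q(x,t)$ with $q\tau\in\mathcal N_0$ one can assign a countable set $\Sigma(q)\subset\mathbb R$ so that the following hold.

(a) Let $f_1\in\mathcal N_k$ be scalar, and suppose that $q=\partial_\tau f_1(\cdot,0)$ exists a.e. Then $q\tau\in\mathcal N_0$. For $\mu\notin\Sigma(q)$ and every small $\varepsilon>0$, the segment $\mathcal U=\{\lambda\varphi_\mu:|\lambda|<\varepsilon\}$ has $\rho_-<0<\rho_+$ a.e. By Theorem A(a), its data determine $f_1$ near $\tau=0$.

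(b) Let $k=0$. Let $f_1$ be scalar and uniformly Lipschitz in $\tau$, with $f_1/\tau\to q$ a.e. as $|\tau|\to\infty$. For $\mu\notin\Sigma(q)$, the line $\mathcal U=\mathbb R\varphi_\mu$ has $\rho_\pm=\pm\infty$ a.e. Its data therefore determine $f_1$ everywhere.

(c) Let $f_j=q_j\tau\in\mathcal N_0$ and $\mu\notin\Sigma(q_1)$. The single equality $\Lambda_{f_1}\varphi_\mu=\Lambda_{f_2}\varphi_\mu$ implies $q_1=q_2$ a.e.

(d) Let $\mu\notin\Sigma(0)$. For either type of Westervelt nonlinearity in $\mathcal N_k$, the data of the small multiples of $\varphi_\mu$ determine $\beta$, respectively $\kappa$.

In particular, a frequency drawn from any nonatomic distribution works almost surely. I do not know whether $\Sigma(q)$ can be taken empty.

In $\mathcal N_0$, the one-parameter family in (a) cannot be replaced by finitely many inputs $\varphi_1,\dots,\varphi_N$. By Lemma 5, adding $\min\{1,\operatorname{dist}(\tau,\{0,u_{\varphi_1},\dots,u_{\varphi_N}\})\}$ to $f_1$ leaves their data unchanged.

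**Methods.** The reduction from equal data to equal solutions is standard [GRSU, FYZ, Z1], and the Hahn–Banach argument in Lemma 6 comes from [GSU]. Trading time derivatives for spatial regularity is classical for hyperbolic equations. The new steps are:

* the Volterra estimate (6) in a scale that controls $L^\infty$;
* approximation of *sources*, which gives Runge approximation for the nonlinear equation;
* a short-pulse argument which, together with analyticity in $\mu$, replaces the unique continuation from measurable sets used in [GRSU].

## 2. The forward problem

**Lemma 1.** If $0<s<1$ or $2s>n$, every integer $k\ge2$ with $k>n/(2s)$ is admissible. If $\partial\Omega$ is smooth, every sufficiently large $k$ is admissible.

*Proof.* If $2s>n$, then $A^{-1}$ maps $H$ boundedly into $V\subset L^\infty$.

If $0<s<1$, then $e^{-tA}$ is the semigroup of the isotropic $2s$-stable process killed on leaving $\Omega$. Its kernel is dominated by the free kernel $t^{-n/2s}\mathsf p(t^{-1/2s}(x-y))$, where $\mathsf p\in L^1\cap L^\infty$. For $p,r$ as in (4), Young's inequality gives $\|e^{-tA}\|_{p\to r}\le Ct^{-n/(2sk)}$, which is integrable at $0$. For $t\ge1$ the norm decays exponentially, because $e^{-A}:L^2\to L^\infty$ is bounded and $A$ has a spectral gap. Integrating in $t$ gives (4).

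For smooth $\Omega$ we use the following case of Grubb's theorem [G, Theorem 2]. Suppose $1<p<\infty$ and $w$ is supported in $\overline\Omega$. If $w\in H^{a,p}(\mathbb R^n)$ for some $a>s-1+1/p$, and $(-\Delta)^sw|_\Omega\in L^p$, then $w\in H^{s,p}(\mathbb R^n)$.

Let $k>\max(2,n/s)$ and $w\in A^{-1}L^k$. Start from $w\in H^{s,2}$ and decrease $1/p$ in steps smaller than $1/(2n)$. At each step the Sobolev embedding supplies the hypothesis of the theorem. We reach $w\in H^{s,k}\subset L^\infty$. By the closed graph theorem, (4) holds for $p=k$. It holds for $p=2$ by the Sobolev embedding of $V$, and for intermediate $p$ by interpolation. ∎

We repeatedly use the following fact, valid in any Banach space. The solution of $By=z$, $y(0)=0$, satisfies
$$y(t)=\frac1b\int_0^te^{-c(t-\sigma)/b}z(\sigma)\,d\sigma,\qquad\|y(t)\|+\|y'(t)\|\le C\sup_{\sigma\le t}\|z(\sigma)\|. \tag{5}$$

**Spaces.** For $k=0$ let
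$$X_0=\{u\in C^2([0,T];H):Ju\in C([0,T];\mathcal E),\ Ju(0)=0\},\qquad Y_0=L^1(0,T;H),$$
and put $|u|_t=\|Ju(t)\|_{\mathcal E}$ and $[G]_t=\|G(t)\|_2$.

For admissible $k$, put $p_0=\infty$ and $p_j=2k/j$ for $1\le j\le k$.

* $X_k$ consists of those $u\in X_0$ with $\partial_t^jJu\in C([0,T];L^{p_j})$ and $\partial_t^jJu(0)=0$ for $0\le j\le k$.
* $Y_k$ consists of those $G\in W^{k,1}(0,T;H)$ with $\partial_t^jG\in L^1(0,T;L^{p_j})$ and $\partial_t^{j-1}G(0)=0$ for $1\le j\le k$.

In this case put
$$|u|_t=\|Ju(t)\|_{\mathcal E}+\sum_{j=0}^k\|\partial_t^jJu(t)\|_{p_j},\qquad[G]_t=\sum_{j=1}^k\|\partial_t^jG(t)\|_{p_j}.$$
In both cases the norms are $\|u\|_{X_k}=\sup_t|u|_t$ and $\|G\|_{Y_k}=\int_0^T[G]_t\,dt$. For $k\ge2$, the norm of $X_k$ controls $Ju$ in $L^\infty(Q)$, while that of $Y_k$ involves only finite exponents. We have $F_\varphi\in Y_k$ for every $\varphi\in\mathcal I$. Equations are understood as $V'$-valued distributions in $t$.

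**Proposition 2.** For $G\in Y_k$, the equation $Pu=G$ has a unique solution $u=SG\in X_k$, and
$$|SG|_t\le C_0\int_0^t[G]_\sigma\,d\sigma. \tag{6}$$
Moreover $SG(t)=\int_0^tK(t-\sigma)G(\sigma)\,d\sigma$, where $K$ is strongly $C^2$ on $H$, with $K(0)=K'(0)=0$ and $K''(0)=I$.

*Proof.* **The case $k=0$.** For an eigenvalue $\nu\ge\nu_1>0$ of $A$, let $y=y_\nu$ solve
$$y'''+\alpha y''+\nu By=0,\qquad Jy(0)=(0,0,1).$$
Then $z=By$ satisfies $z''+b\nu z=(c-\alpha b)y''$. Put $e=(z')^2+b\nu z^2+y^2$. From $by'=z-cy$ and $by''=z'-cy'$ we get $|y'|+|y''|\le Ce^{1/2}$. Hence $e'\le Ce$, with $C$ independent of $\nu$, and $e(0)=b^2$.

It follows that $|y''|+\nu^{1/2}|z|\le C$ on $[0,T]$. By (5), $\nu^{1/2}|y'|\le C$. Integrating the equation gives $B\int_0^t\nu y=1-y''-\alpha y'$, so (5) also gives $\nu|y|\le C$.

Let $K(t)$ act as $y_\nu(t)$ on the $\nu$-eigenspace. The operators $AK(t)$, $A^{1/2}K'(t)$ and $K''(t)$ are uniformly bounded, and they are strongly continuous by dominated convergence. The convolution formula therefore defines a solution in $X_0$ satisfying (6). Uniqueness follows by testing with eigenfunctions.

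**The case $k\ge2$.** The initial conditions on $G$ give $\partial_t^ju=S\partial_t^jG\in X_0$ for $j\le k$. Put $M(t)=\int_0^t[G]_\sigma\,d\sigma$. We prove by downward induction on $j$ that
$$\partial_t^{j+2}u\in C([0,T];L^{p_j}),\qquad\|\partial_t^{j+2}u(t)\|_{p_j}\le CM(t). \tag{7}$$
For $j=k$ and $j=k-1$, apply the case already proved to $\partial_t^kG$. Here $p_k=2$, and $V\subset L^{p_{k-1}}$ because $1/(2k)<s/n$.

For $j\le k-2$, differentiate the equation $j+1$ times:
$$B\partial_t^{j+1}u=A^{-1}\big(\partial_t^{j+1}G-\partial_t^{j+4}u-\alpha\partial_t^{j+3}u\big).$$
Each term in the bracket is continuous with values in $L^{p_{j+2}}$, with norm at most $CM(t)$. Indeed, the first is $\int_0^t\partial_t^{j+2}G$, the second is covered by (7) for $j+2$, and the third is a multiple of the time integral of the second. Since $1/p_{j+2}-1/p_j=1/k$, (4) and (5) give (7) for $j$.

Integration in time gives the same bounds for $\partial_t^{j+1}u$ and $\partial_t^ju$. The bound for $\|Ju(t)\|_{\mathcal E}$ follows from $\|G(t)\|_2\le CM(t)$. ∎

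Testing with eigenfunctions also applies to the weak solutions of [FYZ]. They satisfy $u=S(F_\varphi-f(Ju))\in X_0$, so their solutions and their Dirichlet-to-Neumann maps agree with ours.

**Lemma 3.** If $f\in\mathcal N_k$ and $u\in X_k$, then $f(Ju)\in Y_k$. If $\|u\|_{X_k},\|\tilde u\|_{X_k}\le R$, then for a.e. $t$
$$[f(Ju)-f(J\tilde u)]_t\le C_R|u-\tilde u|_t. \tag{8}$$

*Proof.* For $k=0$ this is the definition. Let $k\ge2$ and $Z=Ju$. For a.e. $x$ we have $Z(x,\cdot)\in H^k(0,T)$. By the one-variable chain rule, $\partial_t^jf(Z)$ for $j\le k$ is a linear combination of terms
$$(\partial_t^iD_\xi^mf)(Z)\,[\partial_t^{j_1}Z,\dots,\partial_t^{j_m}Z],\qquad j_l\ge1,\quad i+j_1+\dots+j_m=j. \tag{9}$$
The first factor is bounded, and $\sum_l1/p_{j_l}\le1/p_j$. So Hölder's inequality bounds (9) in $L^{p_j}$. For $j<k$ these terms vanish at $t=0$; when $m=0$ this uses $\partial_t^jf(x,t,0)=0$.

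To obtain (8), replace $Z$ by $J\tilde u$ one factor at a time. The first factor changes by at most $C_R\|Z(t)-J\tilde u(t)\|_\infty$. ∎

**Proposition 4.** Let $f\in\mathcal N_k$. For $F\in Y_k$, the equation $Pu+f(Ju)=F$ has at most one solution in $X_k$. The set $O_f$ of sources for which it has one is open and contains $0$. The solution is locally Lipschitz in $F\in O_f$, and its restriction to $[0,t]$ depends only on $F|_{[0,t]}$. If $C_R$ in (8) is independent of $R$, then $O_f=Y_k$ and the solution map is globally Lipschitz.

*Proof.* The equation is $u=S(F-f(Ju))$. For two solutions of norm at most $R$, (6), (8) and Gronwall's inequality give
$$|u-\tilde u|_t\le C_0e^{C_0C_RT}\int_0^t[F-\tilde F]_\sigma\,d\sigma. \tag{10}$$
This proves uniqueness and causality.

Let $u_0$ be a solution with source $F_0$. Put $R=\|u_0\|_{X_k}+1$ and $\omega=2C_0C_R$, and use the norm $\sup_te^{-\omega t}|u|_t$. On the closed ball of radius $e^{-\omega T}$ about $u_0$, the map $u\mapsto S(F-f(Ju))$ is $\frac12$-Lipschitz. It moves $u_0$ by at most $C_0\|F-F_0\|_{Y_k}$. So it has a fixed point in this ball when $F$ is close to $F_0$, and (10) gives Lipschitz dependence.

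If $C_R$ is independent of $R$, the map is a contraction of all of $X_k$, and (10) holds globally. ∎

## 3. Proof of Theorem B

We use the unique continuation property (UCP), proved in [GSU, Theorem 1.2] for $s<1$ and in [CMR] for all noninteger $s>0$:

> If $w\in H^a(\mathbb R^n)$ for some $a\in\mathbb R$, and $w=(-\Delta)^sw=0$ on a nonempty open set, then $w=0$.

**Lemma 5.** Let $\varphi\in\mathcal D_{f_1}$. Then $\varphi\in\mathcal D_{f_2}$ and $\Lambda_{f_1}\varphi=\Lambda_{f_2}\varphi$ if and only if $f_1(Ju_\varphi)=f_2(Ju_\varphi)$ a.e. In that case the two solutions coincide.

*Proof.* Suppose the data agree, and let $w$ be the difference of the two solutions. For each $t$, the function $Bw(t)\in V$ and its fractional Laplacian vanish on $W_2$. By UCP and (5), $w=0$. Subtracting the equations gives the identity. Conversely, the identity says that $u_\varphi$ also solves the equation for $f_2$. ∎

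**Lemma 6.** The sources $F_\varphi$, with $\varphi\in\mathcal I$ vanishing near $t=0$, are dense in $Y_k$.

*Proof.* Consider the operators that average over the intersections of $\Omega$ with the dyadic cubes of a given size. They are contractions on each $L^p$, converge strongly to the identity for $p<\infty$, and commute with $\partial_t$. So finite sums of products $\psi(t)h(x)\in Y_k$, with $h\in L^\infty$, are dense. By approximating $\psi^{(k)}$ in $L^1(0,T)$ by test functions, we may assume that $\psi$ is smooth on $\mathbb R$ and vanishes on a neighbourhood of $(-\infty,0]$.

The functions $(-\Delta)^s\phi|_\Omega$, $\phi\in C_c^\infty(W_1)$, are dense in $L^p(\Omega)$ for $2\le p<\infty$. Indeed, suppose $w\in L^{p'}(\Omega)$ annihilates them. Its extension by zero lies in $H^{-n}(\mathbb R^n)$ and satisfies $w=(-\Delta)^sw=0$ on $W_1$. So $w=0$ by UCP.

We may therefore take $h=-(-\Delta)^s\phi|_\Omega$. Solve $B\theta=\psi$ by (5), and cut $\theta$ off after time $T$. Then $\psi h=F_{\theta\phi}$. ∎

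**Proof of Theorem B(a).** The set $O_{f_1}\cap O_{f_2}$ is open. By Lemmas 5 and 6, the two solution maps agree on a dense subset of it. By continuity they agree on all of it. Define
$$\mathcal Z=\{G\in Y_k:f_1(JSG)=f_2(JSG)\},\qquad\Phi(G)=G+f_1(JSG).$$
The set $\mathcal Z$ is closed and contains $0$, and $\Phi:Y_k\to Y_k$ is continuous. The function $SG$ solves the equation for $f_1$ with source $\Phi(G)$.

If $G\in\mathcal Z$, then $SG$ also solves the equation for $f_2$ with this source, so $\Phi(G)\in O_{f_2}$. Conversely, if $\Phi(G)\in O_{f_2}$, the two solutions with this source coincide, so $G\in\mathcal Z$. Thus $\mathcal Z=\Phi^{-1}(O_{f_2})$ is also open. Since $Y_k$ is connected, $\mathcal Z=Y_k$.

Taking $G=Pv$ gives $f_1(Jv)=f_2(Jv)$ for every $v\in C_c^\infty(Q)$. On any given compact subset of $Q$, we can take $v$ equal to a quadratic polynomial $\pi(t)$ with rational coefficients. Hence, outside one null set,
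$$f_1(x,t,J\pi(t))=f_2(x,t,J\pi(t))\quad\text{for all such }\pi.$$
For each $t$ the vectors $J\pi(t)$ are dense in $\mathbb R^3$. Continuity in $\xi$ finishes the proof. ∎

**Proof of Theorem B(b).** Put $f_0(x,t,\xi)=D_\xi f_1(x,t,0)\xi$. This is a linear element of $\mathcal N_k$, so by Proposition 4 it has a bounded solution operator $S_0:Y_k\to X_k$.

Choose $z_j\in C_c^\infty(Q)$ equal to $t^j$ near $Q'$, for $j=0,1,2$. The matrix $(Jz_0,Jz_1,Jz_2)$ has determinant $2$ on $Q'$. Apply Lemma 6 to $Pz_j+f_0(Jz_j)$. This gives inputs $\varphi_j$ for which $v_j=S_0F_{\varphi_j}$ is as close to $z_j$ in $X_k$ as we wish. We can therefore arrange that
$$\mathsf M=(Jv_0,Jv_1,Jv_2)\quad\text{satisfies}\quad|\mathsf M^{-1}|\le C_1\ \text{ a.e. on }Q'.$$
Cutting off $\varphi_j$ after the last time of $Q'$ does not change $v_j$ on $Q'$. So we may assume $\varphi_j\in\mathcal I_c$.

For small $\lambda\in\mathbb R^3$, let $u^\lambda$ be the solution for $f_1$ with input $\sum\lambda_j\varphi_j$. It is Lipschitz in $\lambda$ with values in $X_k$. With $g=f_1-f_0$,
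$$u^\lambda-\sum\lambda_jv_j=-S_0\big(g(Ju^\lambda)\big).$$
We have $\partial_t^ig=O(|\xi|^2)$ and $\partial_t^iD_\xi g=O(|\xi|)$. So (9) gives $\|g(Ju^\lambda)\|_{Y_k}=O(|\lambda|^2)$.

Define $\Psi(\lambda)=Ju^\lambda(x,t)$, first for rational $\lambda$. For $(x,t)\in Q'$ outside one null set, $\Psi$ extends to a Lipschitz map on a fixed ball $|\lambda|\le\varepsilon$, and
$$|\Psi(\lambda)-\mathsf M\lambda|\le C_2|\lambda|^2,\qquad f_1(x,t,\Psi(\lambda))=f_2(x,t,\Psi(\lambda)).$$
The second identity comes from Lemma 5. The constants do not depend on $(x,t)$.

Shrink $\varepsilon$ so that $C_1C_2\varepsilon\le\frac12$, and put $\rho=\varepsilon/(2C_1)$. For $|\xi|\le\rho$, the map $\lambda\mapsto\lambda+\mathsf M^{-1}(\xi-\Psi(\lambda))$ sends the ball into itself. By Brouwer's theorem it has a fixed point, and there $\Psi(\lambda)=\xi$. ∎

## 4. Short pulses and the proof of Theorem A

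Recall that
$$(-\Delta)^s\phi(x)=C_{n,s}\int\phi(y)|x-y|^{-n-2s}\,dy\qquad\text{for }x\notin\operatorname{supp}\phi. \tag{11}$$

**Lemma 7.** Let $f\in\mathcal N_k$, $0\ne\phi\in C_c^\infty(W_1)$ and $i\in\{0,1\}$. Let $E\subset Q$ have positive measure. Then there are $\theta\in C_c^\infty(0,T)$ and $\lambda_0>0$ such that, for each $0<|\lambda|<\lambda_0$, the function $\lambda^{-1}\partial_t^iu_{\lambda\theta\phi}$ is positive on a subset of $E$ of positive measure.

*Proof.* Put $h=-(-\Delta)^s\phi|_\Omega$. By (11) it is real analytic, and by UCP it is not identically zero. So $h\ne0$ a.e. After shrinking $E$, and changing the sign of $\phi$ and $\theta$ if necessary, we may assume that $h\ge h_0>0$ on $E$.

Let $t_0\in(0,T)$ be a Lebesgue point of $t\mapsto|\{x:(x,t)\in E\}|$ at which this function is positive. Put $I_\ell=(t_0+2\ell,t_0+3\ell)$. There is $c_1>0$ such that, for small $\ell$,
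$$|E\cap(\Omega\times I_\ell)|\ge c_1\ell. \tag{12}$$
Take $\theta(t)=\eta((t-t_0)/\ell)$, where $0\le\eta\in C_c^\infty(0,1)$ and $\int\eta=1$. The source $F=F_{\theta\phi}=hB\theta$ is bounded in $Y_0$ uniformly in $\ell$.

*The linear response.* Put $v=SF$. Integration by parts gives
$$v(t)=\int_0^t\theta(\sigma)\,(BK)(t-\sigma)h\,d\sigma.$$
By Proposition 2, as $r\to0$ we have $(BK)(r)h=brh+o(r)$ and $(BK)'(r)h=bh+o(1)$ in $H$. Hence, uniformly for $t\in I_\ell$,
$$\|\partial_t^iv(t)-a_i(t)h\|_2=o(\ell^{2-i}),\qquad a_i(t):=b\int(t-\sigma)^{1-i}\theta(\sigma)\,d\sigma\ge b\ell^{2-i}.$$

*The nonlinear correction.* Choose $\lambda_0=\lambda_0(\ell)$ so that, for $|\lambda|<\lambda_0$, the solution $u=u_{\lambda\theta\phi}$ exists and $\|u\|_{X_k}\le1$. Then
$$\|f(Ju)(t)\|_2\le C\|Ju(t)\|_{\mathcal E},$$
with $C$ independent of $\ell$ and $\lambda$. For $k=0$ this is the definition of $\mathcal N_0$. For $k\ge2$ it follows from $|Ju|\le1$.

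By (6) for $k=0$ and Gronwall's inequality, $u=0$ for $t\le t_0$, and $\|f(Ju)(t)\|_2\le C|\lambda|$. Since $u-\lambda v=-Sf(Ju)$ and $\|K^{(i)}(r)\|\le Cr^{2-i}$, we obtain
$$\|\partial_t^i(\lambda^{-1}u-v)(t)\|_2\le C\ell^{3-i}\qquad(t\in I_\ell).$$

Combining the two estimates gives, uniformly in $0<|\lambda|<\lambda_0(\ell)$,
$$\|\lambda^{-1}\partial_t^iu-a_ih\|_{L^2(\Omega\times I_\ell)}=o(\ell^{5/2-i}).$$
If $\lambda^{-1}\partial_t^iu\le0$ a.e. on $E$, then by (12) the left side is at least $bh_0c_1^{1/2}\ell^{5/2-i}$. This is impossible once $\ell$ is small. ∎

**Proof of Theorem A(a).** Put $d=f_1-f_2$. Suppose $d$ vanishes on $(\rho_-,\rho_+)$. By continuity and $d(x,t,0)=0$, it vanishes on $[\rho_-,\rho_+]\cap\mathbb R$. So $d(u_\varphi)=0$ for each $\varphi\in\mathcal U$, and Lemma 5 applies.

Conversely, suppose the data agree, and fix $\varphi\in\mathcal U$. By Proposition 4 and compactness, $\lambda\mapsto w_\lambda=u_{\lambda\varphi}$ is Lipschitz from $[0,1]$ to $L^2(Q)$. Define
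$$\delta_m=\max_{1\le j\le2^m}|w_{j2^{-m}}-w_{(j-1)2^{-m}}|.$$
Bounding $\delta_m^2$ by the sum of the squares gives $\|\delta_m\|_{L^2(Q)}^2\le C2^{-m}$. Hence $\delta_m\to0$ a.e.

By Lemma 5, for a.e. $(x,t)$ the continuous function $d(x,t,\cdot)$ vanishes at $w_\lambda(x,t)$ for all dyadic $\lambda\in[0,1]$. Every number between $w_0=0$ and $w_1(x,t)=u_\varphi(x,t)$ lies within $\delta_m(x,t)$ of such a zero. So $d(x,t,\cdot)$ vanishes on this whole segment. Now let $\varphi$ run through a countable family that realizes $\rho_\pm$. ∎

**Proof of Theorem A(b).** Suppose $E=\{\rho_+=0\}$ has positive measure. Lemma 7, with $i=0$ and small $\lambda>0$, gives $\varphi\in\mathcal U$ such that $u_\varphi>0$ on a subset of $E$ of positive measure. This contradicts $u_\varphi\le\rho_+$. For $\{\rho_-=0\}$, take $\lambda<0$. ∎

**Proof of Theorem A(c).** Put $\Gamma_y=-C_{n,s}|\cdot-y|^{-n-2s}\in H$. By (11), $u_\varphi=\mathcal T(B\varphi)$, where
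$$\mathcal T\psi(t)=\int_0^t\int_{W_1}\psi(y,\sigma)\,K(t-\sigma)\Gamma_y\,dy\,d\sigma.$$
Since $\int_{W_1}\|\Gamma_y\|_2^2\,dy<\infty$, the operator $\mathcal T:L^2(W_1\times(0,T))\to L^2(Q)$ is Hilbert–Schmidt. For an orthonormal basis $(e_j)$, the function $N=(\sum_j|\mathcal Te_j|^2)^{1/2}$ therefore lies in $L^2(Q)$. By Cauchy–Schwarz, $|u_\varphi|\le N\|B\varphi\|_{L^2}$ a.e. Thus $|\rho_\pm|\le CN$. ∎

## 5. Proof of Theorem C

**Lemma 8.** Let $q\tau\in\mathcal N_0$, and let $v_\mu$ solve $Pv+qv=F_{\varphi_\mu}$. For all $\mu$ outside a countable set $\Sigma(q)$, both $v_\mu$ and $\partial_tv_\mu$ are nonzero a.e. in $Q$.

*Proof.* Fix $i\in\{0,1\}$. Write $v[\theta]$ for the solution with input $\theta\phi$. It is linear in $\theta$, and $\|v[\theta]\|_{X_0}\le C\|\theta\|_{C^1[0,T]}$ by Proposition 4.

Put $w_j=\partial_t^iv[t^{2j}\chi]$. Then $\|w_j\|_{L^2(Q)}\le C^{j+1}$. So, outside one null set, $\sum_jR^{2j}|w_j(x,t)|/(2j)!$ is finite for every $R\in\mathbb N$. At such points
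$$\Theta(\mu,x,t)=\sum_{j\ge0}\frac{(-1)^j\mu^{2j}}{(2j)!}\,w_j(x,t)$$
is an entire function of $\mu$. For each real $\mu$ it equals $\partial_t^iv_\mu$ a.e.

Let $E$ be the set on which all $w_j$ vanish. Every $\theta\in C_c^\infty(0,T)$ is a limit in $C^1[0,T]$ of functions $\chi\pi$, with $\pi$ an even polynomial. To see this, apply the Weierstrass theorem to the even extension of $\theta/\chi$. Hence $\partial_t^iv[\theta]=0$ a.e. on $E$ for each such $\theta$. By Lemma 7, $|E|=0$. So $\Theta(\cdot,x,t)\not\equiv0$ for a.e. $(x,t)$.

Put $Z_\mu=\{(x,t):\Theta(\mu,x,t)=0\}$. Suppose $|Z_\mu|>0$ for uncountably many real $\mu$. Then, for some $m\in\mathbb N$, there are infinitely many distinct $\mu_l\in[-m,m]$ with $|Z_{\mu_l}|\ge1/m$. Since $|Q|<\infty$, the set $\limsup_lZ_{\mu_l}$ has measure at least $1/m$. At its points, the entire function $\Theta(\cdot,x,t)$ has infinitely many zeros in $[-m,m]$, so it vanishes identically. This is a contradiction. ∎

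**Proof of Theorem C(a) and (b).** First, $q\tau\in\mathcal N_0$. In (b), and in (a) with $k\ge2$, the function $q$ is bounded. In (a) with $k=0$, Fatou's lemma gives, for a.e. $t$ and all $z\in D(A)$,
$$\|q(t)z\|_2\le\liminf_{j\to\infty}\|jf_1(\cdot,t,z/j)\|_2\le C\|z\|_{D(A)}.$$

Take nonzero amplitudes with $\lambda_j\to0$ in case (a), and with $|\lambda_j|\to\infty$ in case (b). Put
$$z_j=\lambda_j^{-1}u_{\lambda_j\varphi_\mu},\qquad g_j=\lambda_j^{-1}f_1(\lambda_jz_j),\qquad\text{so that}\quad z_j=S(F_{\varphi_\mu}-g_j).$$
By Proposition 4, $(z_j)$ is bounded in $X_k$. The Lipschitz bounds on $f_1$ then show that $(g_j)$ is bounded in $L^2(Q)$. The embedding $V\subset H$ is compact, so by Arzelà–Ascoli a subsequence of $(z_j)$ converges to some $z$ in $C([0,T];H)$ and a.e.

Along this subsequence $g_j\to qz$ a.e. In case (a) this is differentiability at $0$. In case (b) it follows from $f_1/\tau\to q$ where $z\ne0$, and from the Lipschitz bound where $z=0$. A bounded sequence in $L^2$ that converges a.e. also converges weakly to the same limit. Hence $z=S(F_{\varphi_\mu}-qz)\in X_0$, and $z=v_\mu$ by uniqueness.

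Apply this once with positive and once with negative $\lambda_j$. For $\mu\notin\Sigma(q)$ we have $v_\mu\ne0$ a.e. In case (a), the values $u_{\lambda_j\varphi_\mu}(x,t)$ therefore take both signs at a.e. point. In case (b), they are unbounded above and below at a.e. point. ∎

**Proof of Theorem C(c).** Lemma 5 gives $(q_1-q_2)v_\mu=0$, where $v_\mu$ is the solution for $q_1$. By Lemma 8, $v_\mu\ne0$ a.e. ∎

**Proof of Theorem C(d).** Let $u=u_{\lambda\varphi_\mu}$ with $\lambda$ small. By Lemma 5, equal data give
$$\partial_t^2\big((\beta_1-\beta_2)u^2\big)=0,\qquad\text{respectively}\qquad\partial_t\big((\kappa_1-\kappa_2)(\partial_tu)^2\big)=0.$$
Integrate in time, using $Ju(0)=0$. We find that $u=0$ a.e. on $\{\beta_1\ne\beta_2\}$, respectively $\partial_tu=0$ a.e. on $\{\kappa_1\ne\kappa_2\}$.

The nonlinearity is quadratic and $\|u\|_{X_k}=O(|\lambda|)$. So $\|f_1(Ju)\|_{Y_k}=O(\lambda^2)$, and $\lambda^{-1}u\to v_\mu$ in $X_0$, where $v_\mu$ is the solution for $q=0$. Thus $v_\mu$, respectively $\partial_tv_\mu$, vanishes a.e. on the set where the coefficients differ. By Lemma 8 that set is null. ∎
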